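\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.2in, right=1.2in, bottom=1.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Loss of derivatives under geometric control]{Talbot revivals and loss of derivatives under geometric control in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with a bounded, time-independent damping. Burq and G\'erard extended the geometric control condition to such dampings by averaging over thin tubes around the rays, and conjectured that on a compact manifold the extended condition implies uniform stabilization. We show that this implication is false in the presence of a convex boundary, and that it fails by a power of the frequency. In every dimension $d\ge3$ we construct a smooth bounded convex domain and a damping $0\le a\le1$, smooth in the open domain, whose averages along all generalized rays and over all tubes around them are bounded below. Nevertheless, the energy does not decay uniformly, and observability fails in every time, even if a fixed fraction of a derivative is given up. The proof uses whispering gallery modes whose normal and tangential dispersions cancel on four arcs of the boundary, and which undergo a quarter Talbot revival between consecutive arcs. The conjecture for manifolds without boundary remains open.
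\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This paper is concerned with the damped wave equation
\begin{equation}\label{eq.damped}
\partial_t^2w-\Delta w+a(x)\partial_tw=0\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a smooth bounded domain, $0\le a\in L^\infty(\Omega)$, and either the Dirichlet or the Neumann condition is imposed on $\partial\Omega$. The energy $\mathcal E[w](t)=\int_\Omega(|\nabla w|^2+|\partial_tw|^2)$ is nonincreasing. One says that $a$ stabilizes the equation uniformly if $\mathcal E[w](t)\le Ce^{-ct}\mathcal E[w](0)$ for all solutions. This amounts to the observability inequality
\begin{equation}\label{est.obs}
\mathcal E[w](0)\le C\int_0^T\!\!\int_\Omega a|\partial_tw|^2
\end{equation}
for some $T>0$ and all solutions of the undamped equation.

For dampings that are continuous on $\overline\Omega$, the problem is settled by geometric optics. By the work of Rauch and Taylor \cite{RT}, Bardos, Lebeau and Rauch \cite{BLR}, and Burq and G\'erard \cite{BG97}, under the usual assumption on the order of contact of lines with the boundary, \eqref{est.obs} holds for some $T$ if and only if the integrals of $a$ along all generalized rays of some fixed length are bounded below. This is the geometric control condition.

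If $a$ is merely bounded, its restriction to a ray has no meaning. Burq and G\'erard \cite{BG20} proposed to average over tubes instead. For a ray $\gamma$, let $\Gamma_\e(\gamma)$ be the set of points of $\Omega$ at distance less than $\e$ from $\gamma$. We state their generalized geometric control condition in its strongest form: there exist $T_0,c_0,\e_0>0$ such that
\begin{equation}\label{cond.GGCC}
\frac1{|\Gamma_\e(\gamma)|}\int_{\Gamma_\e(\gamma)}a\ge c_0
\qquad\text{for all rays $\gamma$ of length $T_0$ and all }0<\e\le\e_0.
\end{equation}
Working with geodesics on a compact manifold, they proved that the generalized condition is always necessary and conjectured that it is always sufficient. They proved sufficiency for dampings built from polygons on a two-dimensional torus. Other positive results concern the hemisphere and Zoll surfaces of revolution \cite{Leb,Zhu}, polyhedra in higher-dimensional tori \cite{Rou}, measurable sets without grazing rays \cite{HPT}, and a class of rough dampings on the two-dimensional torus \cite{JS}. All of these are set on manifolds without boundary; the extension to manifolds with boundary is explicitly left aside in \cite{HPT}.

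On the negative side, Xiang \cite{X} on the disc, and Niu and Xiang \cite{NX} on smooth bounded domains, recently constructed measurable subsets of \emph{space-time} in which almost every ray spends a fixed amount of time, but from which waves are not observable in the given time. The construction in \cite{NX} uses glancing waves, as ours does. These sets depend on time, so they do not decide the question for \eqref{eq.damped}.

The question is then whether the theorem of Bardos, Lebeau and Rauch survives for bounded dampings under \eqref{cond.GGCC}, at least with an arbitrarily small loss of derivatives. Convex domains would seem the most favorable case, since they have no diffractive rays. In this paper we show that even there the answer is negative when $d\ge3$, and that a fixed power of the frequency is lost.

\subsection{Assumptions and main results}

Let $d\ge3$ and write $x=(x',z)\in\R^2\times\R^{d-2}$. We consider smooth bounded domains $\Omega\subset\R^d$ with the following two properties.
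\begin{itemize}
\item Cylindrical part: there is a smooth convex domain $D\subset\R^2$ such that
\begin{equation}\label{cond.cylinder}
\Omega\cap\{|z|<2\}=D\times\{|z|<2\}.
\end{equation}
\item Four circular arcs: there are numbers $0<8b<\ell<\pi$ such that $\partial D$ has length $4\ell$ and its curvature, as a function of arc length, satisfies
\begin{equation}\label{cond.curvature}
\kappa(s+\ell)=\kappa(s),\qquad \kappa\ge\tfrac12,\qquad \kappa=\tfrac12\ \text{ on }[-4b,4b].
\end{equation}
\end{itemize}
There are convex domains of this kind. Indeed, any smooth $\kappa$ satisfying \eqref{cond.curvature} and $\int_0^\ell\kappa=\pi/2$ defines a closed convex curve, invariant under rotation by $\pi/2$. It can be taken arbitrarily close to a circle in the $C^\infty$ topology. Let $N_D$ be the gauge of $D$ with respect to an interior point. Let $f$ be a smooth convex function on $[0,\infty)$ with $f=0$ on $[0,1/2]$ and $f(1)=1$. Then
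\[
\Omega=\{(x',z):f(N_D(x'))+f(|z|/4)<1\}
\]
is smooth, bounded and convex, and satisfies \eqref{cond.cylinder}.

By a ray we mean the projection to $\overline\Omega$ of any generalized bicharacteristic in the sense of Melrose and Sj\"ostrand \cite{MS}, with unit speed. We use only the following standard description, which comes from the product structure and from $\kappa>0$. As long as a ray stays in $\{|z|<2\}$, the component $z(t)$ is affine and $x'(t)$ has constant speed. If this speed is not zero, then $x'(t)$ either runs along $\partial D$ or follows a billiard trajectory of $D$ with transversal reflections.

We fix one of the two boundary conditions. Our first result is the following.

\begin{theorem}\label{thm.main1}
Let $\Omega$ satisfy \eqref{cond.cylinder} and \eqref{cond.curvature}. There exist an open set $\omega\subset\Omega$, a function $a\in C^\infty(\Omega)$ with $\mathbf 1_\omega\le a\le1$, and constants $T_0,c_0,\e_0,C>0$ with the following properties.

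\emph{(i)} For every ray $\gamma:[0,T_0]\to\overline\Omega$ and every $0<\e\le\e_0$,
\begin{equation}\label{est.geometric}
\big|\{t:\gamma(t)\in\omega\cup\partial\Omega\}\big|\ge c_0
\qquad\text{and}\qquad
|\omega\cap\Gamma_\e(\gamma)|\ge c_0|\Gamma_\e(\gamma)|.
\end{equation}

\emph{(ii)} For a sequence of numbers $\Lambda\to\infty$ there are $u_\Lambda\in C^\infty(\overline\Omega)$, satisfying the boundary condition and $\norm{u_\Lambda}_{L^2(\Omega)}=1$, such that
\begin{equation}\label{est.quasimode}
\norm{(\Delta+\Lambda^2)u_\Lambda}_{L^2(\Omega)}\le C\Lambda^{1-\frac1{30}},
\qquad
\norm{a^{1/2}u_\Lambda}_{L^2(\Omega)}\le C\Lambda^{-\frac1{360}}.
\end{equation}
\end{theorem}

By (i), both $a$ and $\mathbf 1_\omega$ satisfy \eqref{cond.GGCC}. They also satisfy the classical condition along every single ray if they are given the value $1$ on $\partial\Omega$. The function $a$ is smooth in $\Omega$, and it can be taken equal to $1$ outside an arbitrarily thin layer along $\partial\Omega$. Thus the only property that it lacks is continuity up to the boundary.

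Our second result draws the consequences for waves. We write $\norm{f}_{H^\sigma}=\norm{(1-\Delta)^{\sigma/2}f}_{L^2(\Omega)}$, where $\Delta$ carries the chosen boundary condition.

\begin{theorem}\label{thm.main2}
Let $a$ be the function in Theorem \ref{thm.main1}, or the function $\mathbf 1_\omega$.

\emph{(i)} Let $T>0$ and $0\le\sigma<1/360$. There is no constant $C$ such that
\begin{equation}\label{est.loss}
\norm{\partial_tw(0)}_{H^{-\sigma}}^2\le C\int_0^T\!\!\int_\Omega a|\partial_tw|^2
\end{equation}
for all finite energy solutions of the undamped wave equation.

\emph{(ii)} For every $t>0$, the supremum of $\mathcal E[w](t)$ over the solutions of \eqref{eq.damped} with $\mathcal E[w](0)=1$ equals $1$. In particular, uniform stabilization fails.
\end{theorem}

We have not tried to optimize the exponents. What matters is that they are positive, so that the failure cannot be repaired by a logarithmic loss, or by a loss $\Lambda^\sigma$ with arbitrarily small $\sigma$.

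\subsection{Main ingredients of the proofs}

We start from the Talbot effect; see \cite{BK}. The sum $\sum_{|j|\le M}e^{ij\psi+ij^2Q}$ is concentrated near $\psi=0$ when $Q=0$, near $\{0,\pi\}$ when $Q=\pi/2$, and near $\psi=\pi$ when $Q=\pi$. No uniform motion on the circle follows this pattern, because
\begin{equation}\label{eq.parity}
\psi_0=0,\quad\psi_1\in\{0,\pi\},\quad\psi_2=\pi
\quad\Longrightarrow\quad
\psi_0-2\psi_1+\psi_2\equiv\pi\pmod{2\pi}.
\end{equation}
This is a parity obstruction, of the kind familiar from arguments against hidden variables \cite{Mer}. For a free wave it is of no use to us, since each of the three patterns lasts only an instant, whereas \eqref{cond.GGCC} requires damping during a fixed fraction of the time. We need to freeze the evolution at these instants.

A convex boundary does this. Let $-E_n$ be the zeros of the Airy function, or of its derivative. A whispering gallery mode of frequency $\lambda$, with normal index $n+j$ and wave number $k+jq$ in the direction $z_1$, has local wave number approximately
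\[
\lambda-\tfrac12\lambda^{1/3}(2\kappa(s))^{2/3}E_{n+j}-\frac{(k+jq)^2}{2\lambda}
\]
along $\partial D$. Since $E_n\asymp n^{2/3}$ is concave in $n$, the last two terms contribute to the coefficient of $j^2$ with opposite signs. We choose $q$ so that they cancel where $\kappa=1/2$. The Talbot phase $Q$ is then constant on each circular arc, and we choose $\lambda$ so that it advances by $\pi/2$ modulo $2\pi$ from one arc to the next. The sum over $j$ is a quasimode which, over the arcs, is concentrated on thin sheets. We damp everything else.

It remains to see that no ray can follow the sheets. Nearly glancing trajectories are almost periodic in Lazutkin's coordinates \cite{Laz}. This yields triples of points, over three consecutive arcs, whose phases are almost in arithmetic progression, and \eqref{eq.parity} forces one point of each triple into the damped region.

The individual modes are classical; see \cite{BB}. Superpositions of many such modes are central in the work of Ivanovici, Lebeau and Planchon \cite{ILP} on dispersion in convex domains. A Talbot effect in the angular variable of whispering gallery modes has been studied in optics \cite{TWG}. The ingredients specific to this paper are the cancellation of the two dispersions on arcs and its use against geometric control.

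\subsection{An open question}

Our construction needs two directions transversal to the ray, and a number of reflections per unit time that tends to infinity. It therefore does not apply to planar convex domains. Nor does it apply to smooth manifolds without boundary, which is the setting of the conjecture in \cite{BG20}. Moreover, $\partial\Omega$ contains segments parallel to the $z$-space, although our quasimodes travel across them, along strictly gliding rays.

\textbf{Open question:} Does \eqref{cond.GGCC} imply uniform stabilization on closed manifolds, in planar convex domains, or in the unit ball?

\subsection{Organization of the paper}

In Section 2 we construct the quasimodes and locate their mass. In Section 3 we study nearly glancing rays and prove the three-point obstruction. In Section 4 we define the damping and prove Theorems \ref{thm.main1} and \ref{thm.main2}. The constants $C,c$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\Omega$ unless indicated otherwise. The integer $n$ is always assumed to be large.

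\section{Whispering gallery quasimodes}

\subsection{Choice of the parameters}

Near $\partial D$ we use the coordinates $(s,y)$, $0\le y<y_0$. Here $y$ is the distance to $\partial D$, and $s\in\R/4\ell\Z$ is the counterclockwise arc length of the nearest boundary point. We often lift $s$ to $\R$, and we say that the point $(s,y,z)$ lies \emph{over} $s$. Put
\[
\rho=(2\kappa)^{1/3}\ge1,\qquad X(s)=\int_0^s\rho^2,\qquad m=X(\ell)-\ell,\qquad J_k=(-kb,kb).
\]
Since $\int_0^\ell\kappa=\pi/2$ and $\ell<\pi$, we have $\kappa\not\equiv1/2$, and so $m>0$. Moreover,
\begin{equation}\label{eq.X}
X(s)=s+rm\qquad\text{for }s\in J_4+r\ell,\ r\in\Z.
\end{equation}

Let $-E_1>-E_2>\cdots$ be the zeros of $\Ai$ in the Dirichlet case, and of $\Ai'$ in the Neumann case. We use the following facts from \cite[\S\S9.7, 9.9]{DLMF}. First, $\Ai''(t)=t\Ai(t)$, and both $\Ai$ and $\Ai'$ decay exponentially as $t\to+\infty$. Second, for $t\ge1$,
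\begin{equation}\label{eq.Airy}
\Ai(-t)=\pi^{-1/2}t^{-1/4}\Big\{\cos\Big(\tfrac23t^{3/2}-\tfrac\pi4\Big)+O(t^{-3/2})\Big\},
\qquad \Ai'(-t)=O(t^{1/4}).
\end{equation}
Third, $E_n=t_n^{2/3}+c_1t_n^{-4/3}+O(n^{-10/3})$ with $t_n=\frac{3\pi}2(n-\nu)$, where $(\nu,c_1)=(\frac14,\frac5{48})$ in the Dirichlet case and $(\frac34,-\frac7{48})$ in the Neumann case.

All the following parameters depend on $n$. Set
\[
\eta=n^{-1/36},\qquad\delta=\eta^5,\qquad M=\lfloor\eta^{-6}\rfloor=\lfloor n^{1/6}\rfloor,
\qquad\beta_1=\pi t_n^{-1/3},\qquad\beta_2=\tfrac{\pi^2}4t_n^{-4/3}.
\]
By Taylor's formula, for $|j|\le M$,
\begin{equation}\label{eq.Taylor}
E_{n+j}=\widetilde E_j+O(M^3n^{-7/3}),\qquad\text{where }\widetilde E_j=E_n+\beta_1j-\beta_2j^2.
\end{equation}
Define $\lambda$, $q$ and $H$ by
\begin{equation}\label{def.lambda}
\tfrac12\lambda^{1/3}\beta_2m=\tfrac\pi2+2\pi\lfloor n^{1/3}\rfloor,
\qquad q^2=\lambda^{4/3}\beta_2,\qquad H=\lambda^{-2/3}E_n.
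\end{equation}
Then
\begin{equation}\label{est.sizes}
\lambda\asymp n^5,\qquad q\asymp H^{-1}\asymp n^{8/3},\qquad\lambda H\asymp n^{7/3}.
\end{equation}
Next, let
\begin{align*}
Q(s)&=\tfrac12\lambda^{1/3}\beta_2\,(X(s)-s),\\
\Phi(s)&=\tfrac12\lambda^{1/3}\beta_1X(s)+\frac{kq}{\lambda}s,\\
\phi_0(s)&=\mu s-\tfrac12\lambda^{1/3}E_nX(s)-\frac{k^2}{2\lambda}s.
\end{align*}
We choose first $k\in[0,\frac{\pi\lambda}{2\ell q})$ so that $\Phi(4\ell)\in2\pi\Z$, and then $\mu\in[0,\frac\pi{2\ell})$ so that $4\ell\lambda+\phi_0(4\ell)\in2\pi\Z$. Note that
\begin{equation}\label{est.Phi}
|\Phi'|\lesssim n^{4/3}\asymp H^{-1/2}.
\end{equation}
By \eqref{eq.X} and \eqref{def.lambda},
\begin{equation}\label{eq.frozen}
e^{iQ(s)}=i^r\qquad\text{for }s\in J_4+r\ell.
\end{equation}
Finally, for $|j|\le M$, put
\[
k_j=k+jq,\qquad\phi_j=\phi_0-j\Phi+j^2Q,\qquad\Lambda=(\lambda^2+2\lambda\mu)^{1/2}.
\]
The function $e^{i(\lambda s+\phi_j(s))}$ is $4\ell$-periodic, $|k_j|\lesssim Mq\lesssim n^{17/6}$, and the choice of $q$ gives
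\begin{equation}\label{eq.phi}
\phi_j'=\mu-\tfrac12\lambda^{1/3}\rho^2\widetilde E_j-\frac{k_j^2}{2\lambda}.
\end{equation}

\subsection{The quasimodes}

Let $Y=\lambda^{2/3}\rho(s)y$ and $g=-\rho'/(2\rho)$. For $|j|\le M$ define
\[
v_j=e^{i\lambda s}w_j,\qquad
w_j=\rho^{1/2}e^{i\phi_j(s)+i\lambda g(s)y^2}\Ai(Y-E_{n+j}).
\]
Fix smooth cutoffs $0\le\zeta,\chi\le1$ such that $\zeta(y)=1$ for $y\le y_0/2$, $\zeta$ is supported in $\{y<y_0\}$, $\chi(z)=1$ for $|z|\le1/2$, and $\chi$ is supported in $\{|z|<1\}$. Set
\begin{equation}\label{def.u}
u_n=\chi(z)\zeta(y)\sum_{|j|\le M}e^{ik_jz_1}v_j(s,y).
\end{equation}
This function is smooth on $\overline\Omega$ and satisfies the boundary condition exactly. We write $N=\lambda^{-2/3}E_n^{1/2}$.

We will repeatedly use the fact that, for a $2\pi$-periodic function $F\ge0$ and large $q$,
\begin{equation}\label{est.average}
\int_{|z|\le1}F(qz_1)\,dz\asymp\int_0^{2\pi}F\asymp\int_{|z|\le1/2}F(qz_1)\,dz.
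\end{equation}
With Parseval's identity, it shows that the squared $L^2$ norm of $\sum_jc_je^{ik_jz_1}$ on either ball is comparable to $\sum_j|c_j|^2$.

\begin{proposition}\label{prop.quasimode}
We have $\norm{u_n}_{L^2(\Omega)}^2\asymp MN$ and
\[
\norm{(\Delta+\Lambda^2)u_n}_{L^2(\Omega)}\lesssim\lambda n^{-1/6}\norm{u_n}_{L^2(\Omega)}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Size of the modes.} Let $E=E_{n+j}$ and $A(Y)=\Ai(Y-E)$. By \eqref{eq.Airy} and the exponential decay, for each fixed integer $l\ge0$,
\begin{equation}\label{est.moments}
\int_0^EA^2\,dY\asymp E^{1/2},\qquad
\int_0^\infty(Y/E)^{2l}\big(A^2+E^{-1}A'^2\big)\,dY\le C_lE^{1/2}.
\end{equation}
Hence $\norm{\zeta v_j}_{L^2(D)}^2\asymp N$, and the first assertion follows from \eqref{est.average}.

We also need bounds for derivatives. We have $y\lesssim HY/E$ and $\lambda H^2\lesssim1$. By \eqref{eq.phi}, $|\phi_j'|+|\phi_j''|\lesssim\lambda H$. Derivatives in $s$ falling on $A(Y)$ produce the terms $YA'$ and $Y^2A''=Y^2(Y-E)A$. By \eqref{est.moments}, these cost $E^{3/2}\asymp n\lesssim\lambda H$ and $E^3\lesssim(\lambda H)^2$, respectively. A derivative in $y$ costs $\lambda^{2/3}E^{1/2}\asymp\lambda H^{1/2}$. Therefore, in $L^2(\{y<y_0\})$,
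\begin{equation}\label{est.derivatives}
\norm{y^l\partial_s^hw_j}\lesssim H^l(\lambda H)^hN^{1/2}\quad(0\le l,h\le2),
\qquad\norm{\partial_yw_j}\lesssim\lambda H^{1/2}N^{1/2}.
\end{equation}

\textbf{Step 2: The equation in $D$.} In the coordinates $(s,y)$,
\[
\Delta_{x'}=\frac{\partial_s^2}{(1-\kappa y)^2}+\frac{\kappa'y\,\partial_s}{(1-\kappa y)^3}+\partial_y^2-\frac{\kappa\,\partial_y}{1-\kappa y}.
\]
Since $2\kappa=\rho^3$, it follows that
\[
e^{-i\lambda s}(\Delta_{x'}+\lambda^2)v_j=2i\lambda\partial_sw_j+\partial_y^2w_j-\lambda^2\rho^3yw_j+R_j,
\]
where
\[
|R_j|\lesssim(\lambda^2y^2+\lambda y)|w_j|+\lambda y|\partial_sw_j|+|\partial_s^2w_j|+|\partial_yw_j|.
\]
By \eqref{est.derivatives} and \eqref{est.sizes},
\[
\norm{R_j}\lesssim(\lambda^2H^2+\lambda H^{1/2})N^{1/2}\lesssim\lambda n^{-1/3}N^{1/2}.
\]
In the main part, the terms containing $YA'$ have the coefficient $2i\lambda(\rho'/\rho+2g)=0$. The purely imaginary multiples of $w_j$ add up to $i\lambda(\rho'/\rho+2g)w_j=0$. Using the Airy equation, we are left with
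\[
2i\lambda\partial_sw_j+\partial_y^2w_j-\lambda^2\rho^3yw_j
=-\big\{2\lambda\phi_j'+\lambda^{4/3}\rho^2E_{n+j}+\lambda^2(2g'+4g^2)y^2\big\}w_j.
\]
Inserting \eqref{eq.phi}, we obtain
\[
e^{-i\lambda s}(\Delta_{x'}+\Lambda^2-k_j^2)v_j
=\big\{\lambda^{4/3}\rho^2(\widetilde E_j-E_{n+j})-\lambda^2(2g'+4g^2)y^2\big\}w_j+R_j.
\]
By \eqref{eq.Taylor}, the first term in braces is $O(\lambda\cdot n^{5/3}M^3n^{-7/3})=O(\lambda n^{-1/6})$. The second is estimated as $R_j$ was. On the support of $\zeta'$ we have $Y-E_{n+j}\gtrsim\lambda^{2/3}$, so the terms containing derivatives of $\zeta$ are smaller than any power of $\lambda^{-1}$. Consequently,
\begin{equation}\label{est.residual}
\norm{(\Delta_{x'}+\Lambda^2-k_j^2)(\zeta v_j)}_{L^2(D)}\lesssim\lambda n^{-1/6}N^{1/2}.
\end{equation}

\textbf{Step 3: Summation.} We have
\[
(\Delta+\Lambda^2)u_n=\sum_{|j|\le M}e^{ik_jz_1}\Big\{\chi\,(\Delta_{x'}+\Lambda^2-k_j^2)(\zeta v_j)+(2ik_j\partial_{z_1}\chi+\Delta_z\chi)\,\zeta v_j\Big\}.
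\]
Apply \eqref{est.average} to each of the three sums. The claim follows from \eqref{est.residual} and $|k_j|\lesssim n^{17/6}\lesssim\lambda n^{-1/6}$.
\end{proof}

\subsection{Concentration on sheets}

For $y<y_0$ introduce the two phases
\[
\theta=\pi\Big(1-\frac{\rho(s)y}H\Big)_+^{1/2}=\pi\Big(1-\frac Y{E_n}\Big)_+^{1/2}\in[0,\pi],
\qquad\psi=qz_1-\Phi(s).
\]
The second is well defined modulo $2\pi$. For $r\in\Z$ let
\[
C_r=\begin{cases}2\pi\Z,&r\equiv0\pmod4,\\ \pi\Z,&r\text{ odd},\\ \pi+2\pi\Z,&r\equiv2\pmod4.\end{cases}
\]
Let $K_n$ be the set of points $(s,y,z)$ such that
\begin{equation}\label{def.K}
\begin{gathered}
|z|\le1,\qquad\dist(\theta,\tfrac\pi4\Z)\ge2\eta,\\
\min_\pm\dist(\psi\pm\theta,C_r)\le\delta\quad\text{if }s\in J_4+r\ell\text{ for some }r.
\end{gathered}
\end{equation}
The last condition is void between the arcs.

\begin{proposition}\label{prop.concentration}
We have $\norm{u_n}_{L^2(\Omega\setminus K_n)}^2\lesssim\eta\norm{u_n}_{L^2(\Omega)}^2$.
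\end{proposition}

\begin{proof}
Since $u_n=0$ for $|z|\ge1$, there are two regions to consider.

\textbf{Step 1: The region $\dist(\theta,\frac\pi4\Z)<2\eta$.} In the variable $Y$, this is the union of the half-line $\{Y>E_n-4\pi^{-2}\eta^2E_n\}$ and of four intervals of length $O(\eta E_n)$ on which $E_n-Y\gtrsim E_n$. Note that $|E_{n+j}-E_n|\lesssim Mn^{-1/3}\le1$, while $\eta^2E_n\to\infty$. By \eqref{eq.Airy}, the integral of $\Ai(Y-E_{n+j})^2$ over each of these five sets is $O(\eta E_n^{1/2})$. The region does not depend on $z$, so \eqref{est.average} bounds its contribution by $C\eta MN$.

\textbf{Step 2: The modes over an arc.} Let $s\in J_4+r\ell$ and $\theta\ge2\eta$. Put $\xi=E_n-Y=\pi^{-2}\theta^2E_n$ and $d_j=E_{n+j}-E_n$. By \eqref{eq.Taylor}, $d_j=\beta_1j+O(M^2n^{-4/3})$. Hence
\[
\tfrac23(\xi+d_j)^{3/2}=\tfrac23\xi^{3/2}+\xi^{1/2}d_j+O(d_j^2\xi^{-1/2})
=\tfrac23\xi^{3/2}+j\theta+O\Big(\frac{M^2}{n\eta}\Big).
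\]
Also $|d_j|/\xi\lesssim M/(n\eta^2)$ and $\xi^{-3/2}\lesssim1/(n\eta^3)$. All three errors are $O(n^{-1/2})$. With $\Theta=\frac23\xi^{3/2}-\frac\pi4$, formula \eqref{eq.Airy} gives
\[
\Ai(Y-E_{n+j})=\pi^{-1/2}\xi^{-1/4}\big\{\cos(\Theta+j\theta)+e_j(Y)\big\},\qquad|e_j|\lesssim n^{-1/2}.
\]
In view of \eqref{def.u} and \eqref{eq.frozen}, this yields
\begin{equation}\label{est.pointwise}
|u_n|\lesssim\xi^{-1/4}\Big\{|P_r(\psi+\theta)|+|P_r(\psi-\theta)|+\Big|\sum_{|j|\le M}i^{rj^2}e_j(Y)e^{ij\psi}\Big|\Big\},
\end{equation}
where $P_r(t)=\sum_{|j|\le M}i^{rj^2}e^{ijt}$.

\textbf{Step 3: The quarter revival.} Since $j^2\equiv0$ or $1\pmod4$ according to the parity of $j$,
\[
P_r(t)=\frac{1+i^r}2P_0(t)+\frac{1-i^r}2P_0(t+\pi).
\]
Now $P_0$ is the Dirichlet kernel, so $|P_r(t)|\lesssim1/\dist(t,C_r)$. Thus the integral of $|P_r|^2$ over the part of a period where $\dist(t,C_r)>\delta$ is $O(\delta^{-1})$. We square \eqref{est.pointwise} and integrate over the set where the last condition in \eqref{def.K} fails, first in $z$ by means of \eqref{est.average}. The result is at most
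\[
C\lambda^{-2/3}\int_0^{E_n}\xi^{-1/2}d\xi\,\Big(\frac1\delta+\frac Mn\Big)
\lesssim MN\Big(\frac1{M\delta}+\frac1n\Big)\lesssim\eta MN.
\]
Since $\norm{u_n}^2_{L^2(\Omega)}\asymp MN$, the proof is complete.
\end{proof}

\section{Nearly glancing rays}

In this section we show that no nearly glancing ray can stay in $K_n$, or even in the following larger set. Let $\widetilde K_n$ be the set of points $(s,y,z)$ such that
\begin{equation}\label{def.Ktilde}
\begin{gathered}
|z|\le\tfrac32,\qquad\dist(\theta,\tfrac\pi4\Z)\ge\eta,\\
\min_\pm\dist(\psi\pm\theta,C_r)\le\eta^2\quad\text{if }s\in J_3+r\ell\text{ for some }r.
\end{gathered}
\end{equation}
On this set $\eta\le\theta\le\pi-\eta$, and therefore
\begin{equation}\label{est.shell}
K_n\subset\widetilde K_n\subset\{c\eta H\le y\le H\}.
\end{equation}

Consider a billiard trajectory in $D$ that leaves the boundary point $s$ at an angle $\alpha\in(0,\pi)$ with the positively oriented tangent. We attach to this reflection the coordinates $X=X(s)$ and $p=8\sin(\alpha/2)/\rho(s)$. Up to a common constant factor, these are Lazutkin's coordinates. We need the following classical result \cite{Laz}; see also \cite{ADK}. For a smooth table with positive curvature, the billiard map has the form
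\begin{equation}\label{eq.Lazutkin}
(X,p)\longmapsto\big(X+p+O(p^3),\ p+O(p^4)\big)\qquad\text{as }p\to0.
\end{equation}

\begin{lemma}\label{lem.billiard}
Let $(s(t),y(t))$, $0\le t\le8\ell$, be a unit speed billiard trajectory in $D$ that starts from the boundary point $s_0$ with a sufficiently small parameter $p$. Then
\begin{equation}\label{est.sy}
s'(t)=1+O(p^2),\qquad s(t)=s_0+t+O(p^2),\qquad y(t)\lesssim p^2,
\end{equation}
and for every $h>0$,
\begin{equation}\label{est.time}
|\{t:y(t)\le h\}|\lesssim h/p^2.
\end{equation}
Moreover, if $s_0+t\in J_2+\ell\Z$, then
\begin{equation}\label{eq.height}
y(t)=\frac{p^2}4\,W\Big(\frac{X(s_0+t)-X(s_0)}p\Big)+O(p^3),
\end{equation}
where $W$ is the $1$-periodic function that equals $\beta(1-\beta)$ for $\beta\in[0,1]$.
\end{lemma}

\begin{proof}
Let $s_l$ and $p_l$ correspond to the $l$-th reflection. By \eqref{eq.Lazutkin} and induction, for $l\le C/p$,
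\begin{equation}\label{eq.orbit}
p_l=p+O(p^3),\qquad X(s_l)=X(s_0)+lp+O(p^2).
\end{equation}
Each of these chords has length comparable to $p$, so they cover the time interval $[0,8\ell]$ if $C$ is large. Along each chord, $y=O(p^2)$ and $y'=O(p)$. Since $(1-\kappa y)^2s'^2+y'^2=1$, we get \eqref{est.sy}.

On each chord, $y$ is a concave function that vanishes at the endpoints and has maximum at least $cp^2$. Thus $y\le h$ on a fraction at most $Ch/p^2$ of the chord, which gives \eqref{est.time}.

If $s_0+t\in J_2+\ell\Z$, the chord $[s_l,s_{l+1}]$ traversed at time $t$ is a chord of a circular arc of radius $2$. Hence
\[
y(t)=\tfrac14(s(t)-s_l)(s_{l+1}-s(t))+O(p^4).
\]
Let $\beta$ be the argument of $W$ in \eqref{eq.height}. By \eqref{eq.X}, \eqref{est.sy} and \eqref{eq.orbit}, the two factors equal $p(\beta-l)+O(p^2)$ and $p(l+1-\beta)+O(p^2)$. They are nonnegative, so $\beta$ lies within $O(p)$ of $[l,l+1]$. This proves \eqref{eq.height}.
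\end{proof}

The next lemma is the geometric core of the paper.

\begin{lemma}\label{lem.threepoints}
Let $\gamma(t)=(s(t),y(t),z(t))$, where $(s(t),y(t))$ is as in Lemma \ref{lem.billiard} and $z(t)$ is any affine function. There exist an interval $I\subset[0,5\ell]$ of length $2b$ and a number $\tau\in[\ell,\ell+p)$ such that, for each $t\in I$, the three points
\[
\gamma(t),\qquad\gamma(t+\tau),\qquad\gamma(t+2\tau)
\]
lie over $J_2+\ell\Z$. If $n$ is large and $p\le H^{5/12}$, these points do not all belong to $\widetilde K_n$.
\end{lemma}

\begin{proof}
After shifting $s_0$ by a multiple of $4\ell$, we may take $I=J_1-s_0\subset[0,5\ell]$. Choose $\tau\in[\ell,\ell+p)$ with $\tau+m\in p\Z$. Let $t\in I$ and $r\in\{0,1,2\}$. For small $p$, both $s_0+t+r\tau$ and $s(t+r\tau)$ belong to $J_2+r\ell$. By \eqref{eq.X},
\begin{equation}\label{eq.AP}
X(s_0+t+r\tau)=X(s_0+t)+r(\tau+m).
\end{equation}

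Suppose that all three points are in $\widetilde K_n$, and let $\theta_r,\psi_r$ be their phases. By \eqref{eq.height}, \eqref{eq.AP} and the choice of $\tau$, their heights differ by $O(p^3)$. Over the arcs $\theta^2=\pi^2(1-y/H)$, and $\theta_r\ge\eta$. Therefore
\[
|\theta_r-\theta_0|\lesssim\frac{p^3}{\eta H}\le\frac{H^{1/4}}\eta\lesssim\eta^2.
\]
By \eqref{eq.AP}, the numbers $\Phi(s_0+t+r\tau)$, $r=0,1,2$, form an arithmetic progression. So do the numbers $qz_1(t+r\tau)$. Hence, by \eqref{est.sy} and \eqref{est.Phi},
\[
|\psi_0-2\psi_1+\psi_2|\lesssim H^{-1/2}p^2\le H^{1/3}\lesssim\eta^2.
\]
By \eqref{def.Ktilde}, there are signs $\sigma_r=\pm1$ such that $\dist(\psi_r+\sigma_r\theta_r,C_r)\le\eta^2$. If $c_r\in C_r$, then $c_0-2c_1+c_2\in\pi+2\pi\Z$. Taking the second difference in $r$, we conclude that
\[
\dist\big((\sigma_0-2\sigma_1+\sigma_2)\theta_0,\ \pi+2\pi\Z\big)\lesssim\eta^2.
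\]
The integer $\sigma_0-2\sigma_1+\sigma_2$ is one of $0,\pm2,\pm4$. The value $0$ is impossible for large $n$. The other values give $\dist(\theta_0,\frac\pi4\Z)\lesssim\eta^2$, which contradicts \eqref{def.Ktilde} for large $n$.
\end{proof}

\section{The damping and the proofs of the main results}

\subsection{Construction of the damping}

We now display the dependence on $n$ by writing $\eta_n$ and $H_n$ where needed. We first record how the phases vary. By \eqref{est.sizes} and \eqref{est.Phi}, $\psi$ and $\theta^2$ are Lipschitz with constant $C/H$. Thus, if $P\in K_n$ and $|P'-P|\le2\eta^4H$, then $P'\in\Omega$ by \eqref{est.shell}, and
\begin{equation}\label{est.phases}
|\psi(P')-\psi(P)|+|\theta(P')-\theta(P)|\lesssim\frac{|P'-P|}{\eta H}.
\end{equation}
In particular, for large $n$,
\begin{equation}\label{est.neighborhood}
\dist(P',K_n)\le2\eta^4H\quad\Longrightarrow\quad P'\in\widetilde K_n.
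\end{equation}

Choose $\varphi_n\in C_c^\infty(\Omega)$ with $0\le\varphi_n\le1$ and $\varphi_n=1$ on $K_n$, supported within distance $\eta^7H$ of $K_n$. Then $\supp\varphi_n\subset\widetilde K_n$. Since $\delta=\eta^5$, \eqref{est.phases} also gives
\begin{equation}\label{est.support}
\min_\pm\dist(\psi\pm\theta,C_r)\le2\delta\qquad\text{on the part of $\supp\varphi_n$ over }J_3+r\ell.
\end{equation}

The constants are fixed in the following order. First, we take $p_*>0$ small, depending only on $D$. By compactness there is $c_*>0$ such that every chord leaving $\partial D$ with $\alpha\le\pi/2$ and $p\ge p_*$ contains a segment of length $c_*$ at distance at least $c_*$ from $\partial D$. Next, we take $\e_0<\min(c_*/2,1/4,y_0/4)$ so small that a point of $\overline\Omega$ within distance $\e_0$ of a point over $J_2+r\ell$ with $y\le y_0/2$ lies over $J_3+r\ell$. Finally, we choose a sequence $\mathcal N=\{n_1<n_2<\cdots\}$ such that $n_1$ is large, $H_{n_1}<c_*/2$, the sum $\sum_{n\in\mathcal N}\eta_n$ is small, and
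\begin{equation}\label{cond.sparse}
H_{n'}\le(\eta_nH_n)^2\qquad\text{for }n<n'\text{ in }\mathcal N.
\end{equation}
By \eqref{est.shell}, the sets $\widetilde K_n$, $n\in\mathcal N$, are disjoint and form a locally finite family in $\Omega$. Define
\[
a=1-\sum_{n\in\mathcal N}\varphi_n,\qquad\omega=\Omega\setminus\bigcup_{n\in\mathcal N}\supp\varphi_n.
\]
Then $\omega$ is open, $a\in C^\infty(\Omega)$, and $\mathbf 1_\omega\le a\le1$.

We call a point $P\in\omega\cup\partial\Omega$ \emph{good} if
\[
|\omega\cap B(P,\e)|\ge\tfrac12|\Omega\cap B(P,\e)|\qquad\text{for all }0<\e\le\e_0.
\]
Recall that $|\Omega\cap B(P,\e)|\asymp\e^d$. Points with $|z|\ge7/4$ are good, and so are points of the cylindrical part with $\dist(x',\partial D)\ge c_*$, since their distance to $\Omega\setminus\omega$ exceeds $\e_0$.

\begin{lemma}\label{lem.good}
Let $P$ be a point of the cylindrical part of $\overline\Omega$ that lies over $J_2+\ell\Z$ and has $0\le y\le y_0/2$. If $P\notin\widetilde K_n$ for all $n\in\mathcal N$, then $P$ is good.
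\end{lemma}

\begin{proof}
Clearly $P\in\omega\cup\partial\Omega$. Fix $\e\le\e_0$ and $n\in\mathcal N$. If $\e\le\eta^4H$, then $B(P,\e)$ does not meet $\supp\varphi_n$, by \eqref{est.neighborhood}.

Suppose that $\e>\eta^4H$. On a line parallel to the $z_1$-axis, $s$ and $\theta$ are constant and $\psi$ is affine with slope $q$. By \eqref{est.support}, on each such line meeting the ball, $\supp\varphi_n$ is covered by at most four intervals of length $4\delta/q$ in each period $2\pi/q$. Hence
\[
|B(P,\e)\cap\supp\varphi_n|\lesssim\e^{d-1}\Big(\delta\e+\frac\delta q\Big)\lesssim\e^d\Big(\delta+\frac{\delta H}\e\Big)\lesssim\eta_n\e^d.
\]
The lemma follows by summing over $n$, since $\sum_{n\in\mathcal N}\eta_n$ is small.
\end{proof}

\subsection{The geometric control condition}

Set $T_0=8+32\ell+8\diam D$.

\begin{proposition}\label{prop.rays}
Let $\gamma:[0,T_0]\to\overline\Omega$ be a ray that meets $\{|z|<7/4\}$. Then there is a measurable set $S\subset[0,T_0]$ with $|S|\ge c$ such that $\gamma(t)$ is good for all $t\in S$, and
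\[
|\gamma(t)-\gamma(t')|\ge c|t-t'|\qquad\text{for }t,t'\in S.
\]
\end{proposition}

\begin{proof}
Suppose first that $\gamma$ also meets $\{|z|\ge2\}$. Then it crosses the region $\{7/4<|z|<2\}$ during a time interval $S$ of length at least $1/4$. On this interval $z(t)$ is affine, with speed at least $1/(4T_0)$. So $S$ has the required properties.

We may therefore assume that $|z(t)|<2$ for all $t$. Then $|z'|\le4/T_0\le1/2$, so the speed of $x'(t)$ is at least $1/2$. We reparametrize $\gamma$ by the arc length of $x'$. This keeps $z$ affine and changes the constants by a factor of at most $2$. The planar path has length at least $2(8\ell+2\diam D)$.

\textbf{Case 1: The path runs along $\partial D$.} No set $\widetilde K_n$ meets the boundary. By Lemma \ref{lem.good}, we may take for $S$ one passage over $J_2$.

In the other cases the path is a billiard trajectory. Take a reflection within distance $\diam D$ of the midpoint of the path, measured along the path, and make it the origin of time. Reversing time if necessary, we may assume that its angle satisfies $\alpha\le\pi/2$. Let $p$ be its Lazutkin parameter.

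\textbf{Case 2: $p\ge p_*$.} The next chord contains a segment of length $c_*$ at distance at least $c_*$ from $\partial D$. The corresponding time interval serves as $S$.

\textbf{Case 3: $p<p_*$.} We work on the interval $[0,8\ell]$. The sets $\widetilde K_n$ with $H_n\le p^{12/5}$ lie in $\{y\le p^{12/5}\}$. By \eqref{est.time}, the ray spends time at most $Cp^{2/5}\le b/3$ in their union, provided that $p_*$ is small.

Among the sets $\widetilde K_n$ with $H_n>p^{12/5}$, $n\in\mathcal N$, at most one meets the ray. Indeed, if $\widetilde K_n$ meets the ray, then $\eta_nH_n\lesssim p^2$ by \eqref{est.shell} and \eqref{est.sy}. By \eqref{cond.sparse}, every larger $n'\in\mathcal N$ then satisfies $H_{n'}\le Cp^4\le p^{12/5}$.

If there is such a set $\widetilde K_n$, then $p\le H_n^{5/12}$ and Lemma \ref{lem.threepoints} applies to it. Hence, for some $r\in\{0,1,2\}$, the ray is outside $\widetilde K_n$ on a subset of $I+r\tau$ of measure at least $2b/3$. If there is no such set, we take $r=0$ and the whole interval $I$. In either case, after removing the times considered in the first paragraph of Case 3, we obtain $S\subset I+r\tau$ with $|S|\ge b/3$ on which the ray avoids all the sets $\widetilde K_n$. These points are good by Lemma \ref{lem.good}. Finally, on $I+r\tau$ the ray stays over a single arc and $s'(t)\ge1/2$, which gives the lower bound for $|\gamma(t)-\gamma(t')|$.
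\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
(i) If $|z|\ge7/4$ along the whole ray, then $\gamma$ lies in $\omega\cup\partial\Omega$ and $\Gamma_\e(\gamma)\subset\omega$, so \eqref{est.geometric} is clear. Otherwise, let $S$ be given by Proposition \ref{prop.rays}. The first inequality in \eqref{est.geometric} holds because $|S|\ge c$. For the second, note that $\gamma(S)$ contains at least $c/\e$ points at mutual distances at least $2\e$. They are good, and the balls of radius $\e$ around them are disjoint. Hence $|\omega\cap\Gamma_\e(\gamma)|\ge c\e^{d-1}$. On the other hand, $|\Gamma_\e(\gamma)|\le C\e^{d-1}$, since $\gamma$ has length $T_0$.

(ii) For $n\in\mathcal N$ let $u_\Lambda=u_n/\norm{u_n}_{L^2(\Omega)}$, and recall that $\Lambda\asymp\lambda\asymp n^5$. The first estimate in \eqref{est.quasimode} is Proposition \ref{prop.quasimode}. Since $a\le1$ and $a=0$ on $K_n$, Proposition \ref{prop.concentration} gives
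\[
\norm{a^{1/2}u_\Lambda}_{L^2(\Omega)}\lesssim\eta^{1/2}=n^{-1/72}\asymp\Lambda^{-1/360}.\qedhere
\]
\end{proof}

\subsection{Observability and stabilization}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
The estimates \eqref{est.quasimode} hold for both choices of $a$. Let $U(t)=e^{i\Lambda t}u_\Lambda$.

(i) Let $w$ solve the undamped equation with the same initial data as $U$. By \eqref{est.quasimode} and the energy inequality, $\norm{\partial_t(w-U)(t)}_{L^2}\le Ct\Lambda^{1-1/30}$. Therefore
\[
\int_0^T\!\!\int_\Omega a|\partial_tw|^2\le C_T\Lambda^{2-\frac2{360}}.
\]
On the other hand, $\norm{u_\Lambda}_{H^2}\lesssim\Lambda^2$ by \eqref{est.quasimode}, so $\norm{u_\Lambda}_{H^\sigma}\lesssim\Lambda^\sigma$ by interpolation. Since $1\le\norm{u_\Lambda}_{H^\sigma}\norm{u_\Lambda}_{H^{-\sigma}}$, we get
\[
\norm{\partial_tw(0)}^2_{H^{-\sigma}}=\Lambda^2\norm{u_\Lambda}^2_{H^{-\sigma}}\gtrsim\Lambda^{2-2\sigma}.
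\]
As $\Lambda\to\infty$, this contradicts \eqref{est.loss} when $\sigma<1/360$.

(ii) Now let $w$ solve \eqref{eq.damped} with the same initial data as $U$. By \eqref{est.quasimode} and $0\le a\le1$,
\[
\norm{(\partial_t^2-\Delta+a\partial_t)U(t)}_{L^2}\le C\Lambda^{1-\frac1{360}}.
\]
Since $a\ge0$, the energy inequality gives $\mathcal E[w-U](t)^{1/2}\le Ct\Lambda^{1-1/360}$. The energy of $U$ is constant in time and is at least $\Lambda^2$. It follows that
\[
\mathcal E[w](t)^{1/2}\ge\big(1-Ct\Lambda^{-\frac1{360}}\big)\,\mathcal E[w](0)^{1/2}.
\]
Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\end{document}
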